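\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ham}{\mathcal{HAM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the robust hamiltonicity\\ of random directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Ghouila-Houri, the complete digraph stays Hamiltonian when just under half of the arcs entering and leaving each vertex are deleted. Ferber, Nenadov, Noever, Peter and \v{S}kori\'c showed that the random digraph $D(n,p)$ is asymptotically as robust: for $p=\omega(\log^8n/n)$, its local resilience with respect to Hamiltonicity is $1/2\pm o(1)$ with high probability. We give a short proof of their theorem, valid already for $p=\omega(\log^5n/n)$. The proof constructs no absorbing gadgets and needs no lemma for connecting many prescribed pairs of vertices. It uses only Chernoff's inequality and the theorems of Hall and Menger.
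\end{abstract}

\section{Introduction}

A digraph is \emph{Hamiltonian} if it has a directed cycle through all of its vertices. The best known sufficient conditions for Hamiltonicity concern the minimum degree. Dirac~\cite{Dirac} proved that degree $n/2$ suffices in a graph on $n\ge3$ vertices, and Ghouila-Houri~\cite{GH} proved that in- and out-degree $n/2$ suffice in a digraph. Both theorems measure how much an adversary has to delete, vertex by vertex, to make a complete graph or digraph non-Hamiltonian. Sudakov and Vu~\cite{SV} began the systematic study of the same question for random host graphs.

\begin{definition}[Local resilience]
For a digraph $G$, let $r(G,\ham)$ be the least $r\ge0$ for which some $H\subseteq G$ satisfies
\[
d^+_H(v)\le r\,d_G^+(v)\quad\text{and}\quad d^-_H(v)\le r\,d_G^-(v)\qquad\text{for all }v\in V(G),
\]
while the digraph $G-H$, obtained by deleting the arcs of $H$, is not Hamiltonian.
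\end{definition}

For the undirected random graph, Lee and Sudakov~\cite{LS} showed that the corresponding parameter is $1/2\pm o(1)$ once $p=\omega(\log n/n)$. Its directed counterpart $D(n,p)$ has $n$ vertices and contains each of the $n(n-1)$ possible arcs independently with probability $p$. Frieze~\cite{Frieze} showed that it becomes Hamiltonian around $p=\log n/n$. Hefetz, Steger and Sudakov~\cite{HSS} determined its resilience for $p=\omega(\log n/\sqrt n)$, and the following theorem came within a polylogarithmic factor of the threshold.

\begin{theorem}[Ferber, Nenadov, Noever, Peter and \v{S}kori\'c~\cite{FNNPS}]\label{thm:old}
If $\beta>0$ is fixed and $p=\omega(\log^8n/n)$, then $G\sim D(n,p)$ w.h.p.\ has $|r(G,\ham)-1/2|<\beta$.
\end{theorem}

Montgomery~\cite{Mont} later reached the optimal range of $p$, and even a hitting time result, by a longer argument. Both proofs rest on a connecting lemma, which joins many \emph{prescribed} pairs of vertices by disjoint paths. They use it to assemble an absorbing structure and again to join up a family of paths. A recent short proof of Hamiltonicity for regular undirected expanders, due to M\"uyesser~\cite{Muy}, is also built on such a lemma. There it is derived from Haxell's hypergraph matching theorem, and the absorbers are replaced by a network of switching gadgets.

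We show that neither the connecting lemma nor the gadgets are needed for Theorem~\ref{thm:old}. Our argument gives slightly more.

\begin{theorem}\label{thm:main}
For every $\beta>0$ there is $C>0$ such that, if $p\ge C\log^5n/n$, then $G\sim D(n,p)$ w.h.p.\ has $|r(G,\ham)-1/2|<\beta$.
\end{theorem}

The statement is covered by~\cite{Mont}, whose range of $p$ we do not reach; our contribution is the proof. The argument also recovers the deterministic theorem of~\cite{FNNPS} on pseudorandom digraphs (Remark~\ref{rem:old}).

The idea is to let Menger's theorem decide which path is joined to which. If we only join ends of paths in one half of a family to starts of paths in the other half, then no pairing can close a cycle, and the number of paths is halved. We use this twice. First we join paths through unused vertices, and so build one path $P$ that runs through a sequence of perfect matchings, one matching after another. Then we cover the other vertices by few paths and join these by exchanging arcs of $P$. The order of the matchings along $P$ makes every new arc point forward in one linear order, so again no cycle appears. When two paths remain, two rotations give a Hamilton cycle.

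Several ingredients have earlier sources. Covering most vertices by matchings between random sets is taken from~\cite{FNNPS}, and goes back at least to H\"aggkvist and Thomason~\cite{HT}. The zigzag in Claim~\ref{claim:rotate} is the pattern of the absorber in~\cite{FNNPS}. Here, however, the path exists first and the zigzag is found afterwards, so that it acts as a directed P\'osa rotation~\cite{Posa}. Our Linking Lemma uses expansion to link sets with no control over the pairing, as in the construction of superconcentrators~\cite{Pip}. Reducing a path cover of an acyclic digraph along alternating paths is the idea of Fulkerson's proof of Dilworth's theorem~\cite{Ful}. Rotations of linear forests are central to the work of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} on undirected expanders.

Section~\ref{sec:tools} states the three classical results that we use. In Section~\ref{sec:main} we reduce Theorem~\ref{thm:main} to a deterministic statement and derive that from the Threading Lemma and the Merging Lemma. Both follow from the Linking Lemma of Section~\ref{sec:link}, as we show in Section~\ref{sec:halving}.

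\subsection{Notation and definitions}

Digraphs have no loops, and $xy$ denotes the arc from $x$ to $y$. For vertex sets $X$ and $Y$, which may intersect, $e(X,Y)$ counts the arcs $xy$ with $x\in X$ and $y\in Y$. We write $N^+(X,Y)$ for the set of vertices of $Y$ that receive an arc from $X$, and $N^-(X,Y)$ for the set of those that send an arc to $X$. A statement containing the superscript $\pm$ is meant for both signs. Paths are directed and may consist of a single vertex. Disjoint paths have no common vertex. Logarithms without a base are natural, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$.

\section{Tools and preliminaries}\label{sec:tools}

\subsection{Probabilistic tools}

We use Chernoff's inequality in the following form (see \cite[Corollary~2.3 and Theorem~2.10]{JLR}).

\begin{lemma}\label{lem:chernoff}
If $X$ is binomial or hypergeometric with mean $\mu$, and $0<a\le1$, then
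\[\Pr[\,|X-\mu|\ge a\mu\,]\le2e^{-a^2\mu/3}.\]
\end{lemma}

\subsection{Matchings and disjoint paths}

The next two theorems can be found in~\cite{BG}.

\begin{theorem}[Hall]
Let $X$ and $Y$ be disjoint vertex sets of equal size in a digraph. If $|N^+(S,Y)|\ge|S|$ for all $S\subseteq X$, then there is a perfect matching directed from $X$ to $Y$.
\end{theorem}

\begin{theorem}[Menger]
Let $S$ and $T$ be vertex sets in a digraph. If no set of fewer than $k$ vertices meets every path from $S$ to $T$, then there are $k$ disjoint paths from $S$ to $T$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We need only two properties of the digraph that the adversary leaves behind.

\begin{definition}
An $n$-vertex digraph $D$ is \emph{$(n,\gamma,p,\lambda)$-pseudorandom} if
\begin{enumerate}[\bfseries (P1)]
\item $d^\pm(v)\ge(1/2+3\gamma)np$ for every vertex $v$, and
\item $e(X,Y)\le p|X||Y|+\lambda(|X|+|Y|)$ for all $X,Y\subseteq V(D)$.
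\end{enumerate}
Here $p$ may be any positive real number.
\end{definition}

\begin{theorem}\label{thm:pseudo}
For every $0<\gamma\le1/6$ there is $C_0>0$ such that the following holds for all large $n$. If $\lambda\ge\log n$ and $np\ge C_0\lambda\log^4n$, then every $(n,\gamma,p,\lambda)$-pseudorandom digraph is Hamiltonian.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\beta<1/2$. Put $\eps=\beta/4$, and fix a partition of the vertices into sets $A$ and $B$ whose sizes differ by at most one. By Lemma~\ref{lem:chernoff}, w.h.p.\ every in- and out-neighborhood in $G$ has between $(1-\eps)np/2$ and $(1+\eps)np/2$ vertices in each of $A$ and $B$. Deleting all arcs from $A$ to $B$ then shows that $r(G,\ham)\le(1+\eps)/2<1/2+\beta$.

For the lower bound, put $p'=(1+\eps)p$ and $\lambda=2\log n/\log(1+\eps)$. For fixed sets $X$ and $Y$, the inequality $\eps\le(1+\eps)\log(1+\eps)$ gives
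\[
\E\,(1+\eps)^{e_G(X,Y)}\le(1+\eps p)^{|X||Y|}\le(1+\eps)^{p'|X||Y|}.
\]
By Markov's inequality, $e_G(X,Y)>p'|X||Y|+\lambda(|X|+|Y|)$ has probability at most $n^{-2(|X|+|Y|)}$. The sum of these bounds over all nonempty $X$ and $Y$ is at most $(\sum_{j\ge1}n^{-j})^2=o(1)$. So w.h.p.\ $G$, and with it every subdigraph of $G$, satisfies (P2) with parameters $p'$ and $\lambda$.

If $H$ takes at most a $(1/2-\beta)$-fraction of each in- and out-degree of $G$, then all in- and out-degrees in $G-H$ are at least
\[
(1/2+\beta)(1-\eps)np\ge(1/2+\beta/2)np'.
\]
Thus $G-H$ is $(n,\beta/6,p',\lambda)$-pseudorandom. For large $C$ it is Hamiltonian by Theorem~\ref{thm:pseudo}, and so $r(G,\ham)>1/2-\beta$.
\end{proof}

From now on $D$ is a digraph as in Theorem~\ref{thm:pseudo}, with $C_0$ and $n$ large in terms of $\gamma$. Set
\[
\ell=2\lceil\log_2n\rceil,\qquad N=\lceil2\ell^4/\gamma\rceil,\qquad m=\lfloor n/N\rfloor.
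\]
Then $\ell$ is even, $N=o(m)$, and $pm\ge18\lambda/\gamma^2$ by the choice of $C_0$. Properties (P1) and (P2) are used only in the following claim.

\begin{claim}\label{claim:blocks}
There are $N$ disjoint sets of $m$ vertices such that each of these sets $W$ satisfies
\begin{equation}\label{eq:expand}
|N^\pm(S,W)|\ge\min\{3|S|,\,(1/2+\gamma)m\}\qquad\text{for all }S\subseteq V(D).
\end{equation}
\end{claim}

\begin{proof}
Choose the sets uniformly at random. The number of out-neighbors of a given vertex in a given set is hypergeometric with mean at least $(1/2+3\gamma)pm$, and the same holds for in-neighbors. We have $(1-\gamma)(1/2+3\gamma)\ge1/2+2\gamma$ and $4nNe^{-\gamma^2pm/6}\le4/n<1$. So by Lemma~\ref{lem:chernoff} and a union bound, for some choice every vertex has at least $(1/2+2\gamma)pm$ in-neighbors and at least as many out-neighbors in every set.

Suppose that $Y=N^+(S,W)$ violates~\eqref{eq:expand}. Then $S\neq\emptyset$, and (P2) gives
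\[
(1/2+2\gamma)pm|S|\le e(S,Y)\le(1/2+\gamma)pm|S|+4\lambda|S|.
\]
This contradicts $\gamma pm>4\lambda$. The argument for $N^-(S,W)$ is symmetric.
\end{proof}

We fix these $N$ sets and call them \emph{blocks}.

\begin{claim}\label{claim:match}
Let $X$ and $Y$ be disjoint sets of the same size $m'\le(1+2\gamma)m$, each containing a block. Then there is a perfect matching from $X$ to $Y$.
\end{claim}

\begin{proof}
By~\eqref{eq:expand}, every set $S$ has at least $\min\{|S|,m'/2\}$ out-neighbors in $Y$ and at least that many in-neighbors in $X$. Suppose that $S\subseteq X$ violates Hall's condition. Then $|S|>|N^+(S,Y)|\ge m'/2$, so $T=Y\setminus N^+(S,Y)$ satisfies $|X\setminus S|<|T|\le m'/2$. Hence $T$ has more than $|X\setminus S|$ in-neighbors in $X$. One of them lies in $S$, contrary to the definition of $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pseudo}}

A \emph{block matching} is a perfect matching from one block to another. Let $M_1,\dots,M_j$ be block matchings on $2j$ distinct blocks. A path \emph{traverses} $M_1,\dots,M_j$ if it contains all their arcs and, for each $i<j$, every arc of $M_i$ comes before every arc of $M_{i+1}$. The order of the arcs within one matching is irrelevant.

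\begin{lemma}[\textbf{Threading Lemma}]\label{lem:thread}
There is a path that traverses $\ell^2$ block matchings and lies in the union of $\ell^4$ blocks.
\end{lemma}

\begin{lemma}[\textbf{Merging Lemma}]\label{lem:merge}
Suppose that a path $P$ traverses $\ell^2$ block matchings and that $V(D)\setminus V(P)$ can be partitioned into $r$ paths, where $1\le r\le2m$. Then $D$ is Hamiltonian.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Let $P$ be the path given by Lemma~\ref{lem:thread}. It avoids $N'=N-\ell^4\ge\ell^4/\gamma$ blocks $W_1,\dots,W_{N'}$. Let $R$ be the set of vertices that lie neither on $P$ nor in these blocks. Then $|R|\le\ell^4m+N\le2\ell^4m$, so $q=\lfloor|R|/N'\rfloor$ is at most $2\gamma m$.

Distribute vertices of $R$ arbitrarily among the sets $W_i$, giving $q$ to each. By Claim~\ref{claim:match}, there is a perfect matching from each enlarged set to the next. These matchings form $m+q$ disjoint paths covering the enlarged sets. Fewer than $N'$ vertices of $R$ remain, and we regard each as a path. This partitions $V(D)\setminus V(P)$ into at most $m+q+N'\le2m$ paths, and Lemma~\ref{lem:merge} applies.
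\end{proof}

\begin{remark}\label{rem:old}
Theorem~\ref{thm:pseudo} contains the deterministic result \cite[Theorem~3.2]{FNNPS}. That result assumes, for a constant $\alpha>0$, that $d^\pm(v)\ge(1/2+2\alpha)np$ for all $v$, and that
\begin{enumerate}[(a)]
\item $e(X,X)\le|X|\log^{2.1}n$ whenever $|X|\le\log^2n/p$;
\item $e(X,Y)\le p'|X||Y|$ for disjoint sets $X,Y$ of size at least $\log^{1.1}n/p$, where $p'=(1+\alpha/2)p$.
\end{enumerate}
Let $X$ and $Y$ be disjoint and nonempty, say with $|X|\le|Y|$. If (b) does not apply, cut $Y$ into $\lceil|Y|/|X|\rceil$ pieces of size at most $|X|$ and apply (a) to the union of $X$ with each piece. In both cases $e(X,Y)\le p'|X||Y|+2(|X|+|Y|)\log^{2.1}n$. For arbitrary $X$ and $Y$ we have $e(X,Y)=4\,\E\,e(X\cap U,Y\setminus U)$, where $U$ is a uniformly random vertex set. This gives (P2) with $p'$ and $\lambda=4\log^{2.1}n$. Also (P1) holds with $p'$ and some $\gamma=\gamma(\alpha)>0$. So these digraphs are Hamiltonian for $p=\omega(\log^{6.1}n/n)$.
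\end{remark}

\section{The Linking Lemma}\label{sec:link}

For $1\le i\le\ell$, let $X_i$ and $Y_i$ be blocks, possibly equal, and let $f_i\colon Y_i\to X_i$ be an arbitrary bijection. A \emph{link} from $s$ to $t$ is a sequence $(s,y_1,\dots,y_\ell,t)$ with $y_i\in Y_i$ such that, writing $x_i=f_i(y_i)$, all of
\begin{equation}\label{eq:link}
sy_1,\quad x_1y_2,\quad x_2y_3,\quad\dots,\quad x_{\ell-1}y_\ell,\quad x_\ell t
\end{equation}
are arcs of $D$. Two links are \emph{disjoint} if they differ in every coordinate.

\begin{lemma}[\textbf{Linking Lemma}]\label{lem:link}
If $S,T\subseteq V(D)$ and $|S|=|T|=k\le\gamma m$, then there are $k$ disjoint links from vertices of $S$ to vertices of $T$.
\end{lemma}

\begin{proof}
Let $L_0,\dots,L_{\ell+1}$ be disjoint copies of $S,Y_1,\dots,Y_\ell,T$. Form an auxiliary digraph by joining $u\in L_i$ to $v\in L_{i+1}$ whenever $f_i(u)v$ is an arc of $D$, where $f_0$ is the identity. Its paths from $L_0$ to $L_{\ell+1}$ are exactly the links from $S$ to $T$. Let $1\le i\le\ell$. By~\eqref{eq:expand} for $Y_i$, any $a$ vertices of $L_{i-1}$ have at least $\min\{3a,(1/2+\gamma)m\}$ out-neighbors in $L_i$. By~\eqref{eq:expand} for $X_i$, any $a$ vertices of $L_{i+1}$ have at least that many in-neighbors in $L_i$.

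By Menger's theorem, it suffices to find a path from $L_0$ to $L_{\ell+1}$ avoiding a given set $Z$ of fewer than $k$ vertices. Let $z<\gamma m$ be the number of vertices of $Z$ in $L_1\cup\dots\cup L_\ell$. Let $A_i$ be the set of vertices of $L_i$ that can be reached from $L_0$ by a path avoiding $Z$. Since $|Z|<|L_0|$, we have $|A_0|>z$. If $1\le i\le\ell$ and $|A_{i-1}|>z$, then
\[
|A_i|\ge\min\{3|A_{i-1}|,\,(1/2+\gamma)m\}-z>\min\{2|A_{i-1}|,\,m/2\},
\]
and in particular $|A_i|>z$. By induction $|A_i|>\min\{2^i,m/2\}$ for $1\le i\le\ell$. As $2^{\ell/2}\ge n$, more than half of $L_{\ell/2}$ can be reached from $L_0$ while avoiding $Z$. The same argument, run backwards, shows that more than half of $L_{\ell/2}$ can reach $L_{\ell+1}$ while avoiding $Z$. A vertex with both properties lies on the required path.
\end{proof}

\section{Proofs of the Threading and Merging Lemmas}\label{sec:halving}

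Both proofs proceed in rounds. Given a family of $r\ge2$ disjoint paths, a round starts by putting
\[
k=\min\{\lfloor r/2\rfloor,\lfloor\gamma m\rfloor\}
\]
and choosing $k$ \emph{front} paths and $k$ other \emph{back} paths from the family. Let $S$ be the set of last vertices of the front paths, and let $T$ be the set of first vertices of the back paths. The round uses $k$ disjoint links from $S$ to $T$ to replace $r$ by $r-k$.

Starting from any $r\le2m$, we reach $r=1$ within $\ell-2$ rounds. Indeed, at most $4/\gamma$ rounds subtract $\lfloor\gamma m\rfloor$, and at most $\lceil\log_2(2m)\rceil\le\ell/2$ rounds replace $r$ by $\lceil r/2\rceil$.

\begin{proof}[Proof of Lemma~\ref{lem:thread}]
For $j=1,\dots,\ell^2$ we construct a path $P_j$ traversing block matchings $M_1,\dots,M_j$. Take a matching $M_j$ between two unused blocks, as given by Claim~\ref{claim:match}. Its $m$ arcs, together with $P_{j-1}$ if $j>1$, form a family of at most $2m$ disjoint paths. We join them into one path.

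In each round, take $\ell$ unused blocks $Y_1,\dots,Y_\ell$ and apply Lemma~\ref{lem:link} with $X_i=Y_i$ and every $f_i$ the identity. The links are then disjoint paths of $D$ whose inner vertices are new, and each of them joins a front path to a back path. So the number of paths drops by $k$. We never choose the path containing $P_{j-1}$ as a back path. The final path $P_j$ therefore begins with $P_{j-1}$, and all arcs of $M_j$ come later.

Each value of $j$ uses at most $2+\ell(\ell-2)\le\ell^2$ blocks. So at most $\ell^4\le N$ blocks are used in all.
\end{proof}

For the Merging Lemma we apply the Linking Lemma in a second way. Suppose that $P$ traverses $M_1,\dots,M_\ell$, where $M_i$ goes from $X_i$ to $Y_i$. For $y\in Y_i$, let $f_i(y)$ be the predecessor of $y$ on $P$. This is a bijection from $Y_i$ to $X_i$, and each link now selects arcs $x_1y_1,\dots,x_\ell y_\ell$ that occur on $P$ in this order. We will exchange them for the arcs in~\eqref{eq:link}.

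\begin{claim}[Halving]\label{claim:halve}
Suppose that $V(D)$ is partitioned into a path $P$, which traverses $M_1,\dots,M_j$ with $j>\ell$, and $r\ge2$ other paths. Then $V(D)$ can be partitioned into a path traversing $M_{\ell+1},\dots,M_j$ and $r-k$ other paths.
\end{claim}

\begin{proof}
Choose the front and back paths among the $r$ other paths. Order $V(D)$ by listing the front paths, then $P$, and then the remaining paths, each from its first vertex to its last. Take $k$ disjoint links from $S$ to $T$ with respect to $M_1,\dots,M_\ell$. For each link, delete its $\ell$ arcs $x_iy_i$ from $P$ and insert the $\ell+1$ arcs in~\eqref{eq:link}.

The inserted arcs have distinct tails, and each tail either lies in $S$ or has just lost its outgoing arc. Their heads are also distinct, and each head either lies in $T$ or has just lost its incoming arc. So all in- and out-degrees are still at most one. Every arc, old or new, points forward in our order, so there is no cycle. We thus have a partition of $V(D)$ into paths. It has $k$ more arcs than before, and hence $k$ fewer paths. The part of $P$ after the last arc of $M_\ell$ is intact, so one of the new paths traverses $M_{\ell+1},\dots,M_j$.
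\end{proof}

\begin{claim}[Rotation]\label{claim:rotate}
Suppose that $P$ traverses $M_1,\dots,M_j$ with $j\ge\ell$, and let $t$ be any vertex of $D$. Then there is a path $P'$, with the same vertex set and the same first vertex as $P$, that traverses $M_{\ell+1},\dots,M_j$ and ends in an in-neighbor of $t$.
\end{claim}

\begin{proof}
Let $s$ be the last vertex of $P$, and take a link from $s$ to $t$ with respect to $M_1,\dots,M_\ell$. Deleting its arcs $x_iy_i$ cuts $P$ into consecutive segments $I_0,\dots,I_\ell$. The arc $x_iy_{i+1}$ leads from the end of $I_{i-1}$ to the start of $I_{i+1}$, and $sy_1$ leads from the end of $I_\ell$ to the start of $I_1$. Since $\ell$ is even,
\[
P'=I_0\,I_2\cdots I_\ell\;I_1\,I_3\cdots I_{\ell-1}
\]
is a path (see Figure~\ref{fig:rotation}). It ends in $x_\ell$, which is an in-neighbor of $t$, and its segment $I_\ell$ traverses $M_{\ell+1},\dots,M_j$.
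\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  v/.style={circle,fill,inner sep=0pt,minimum size=4pt}]
\node[v] (a) at (0,0) {};
\node[v,label=below:$x_1$] (x1) at (1.6,0) {};
\node[v,label=below:$y_1$] (y1) at (2.4,0) {};
\node[v,label=below:$x_2$] (x2) at (4.0,0) {};
\node[v,label=below:$y_2$] (y2) at (4.8,0) {};
\node[v,label=below:$x_3$] (x3) at (6.4,0) {};
\node[v,label=below:$y_3$] (y3) at (7.2,0) {};
\node[v,label=below:$x_4$] (x4) at (8.8,0) {};
\node[v,label=below:$y_4$] (y4) at (9.6,0) {};
\node[v,label=right:$s$] (s) at (11.2,0) {};
\node[v,label=right:$t$] (t) at (11.2,1.2) {};
\draw[very thick,->] (a) -- node[above] {$I_0$} (x1);
\draw[very thick,->] (y1) -- node[above] {$I_1$} (x2);
\draw[very thick,->] (y2) -- node[above] {$I_2$} (x3);
\draw[very thick,->] (y3) -- node[above] {$I_3$} (x4);
\draw[very thick,->] (y4) -- node[above] {$I_4$} (s);
\foreach \i in {1,2,3,4} \draw[dotted,thick] (x\i) -- (y\i);
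\draw[->] (x1) to[bend left=60] (y2);
\draw[->] (x2) to[bend left=60] (y3);
\draw[->] (x3) to[bend left=60] (y4);
\draw[->] (x4) to[bend left=30] (t);
\draw[->] (s) to[bend left=35] (y1);
\end{tikzpicture}
\caption{A rotation, drawn for $\ell=4$. The dotted arcs are deleted, and the curved arcs belong to the link. The new path is $I_0I_2I_4I_1I_3$.}
\label{fig:rotation}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Apply Claim~\ref{claim:halve} until $r=1$. This takes at most $\ell-2$ rounds, each of which spends $\ell$ of the $\ell^2$ matchings. So $V(D)$ is now partitioned into a path $P$ that traverses $2\ell$ block matchings and one other path $Q$.

Apply Claim~\ref{claim:rotate} to $P$, with $t$ the first vertex of $Q$. Then $P'Q$ is a Hamilton path that traverses $\ell$ block matchings. Apply Claim~\ref{claim:rotate} to this path, with $t$ its own first vertex. The result is a Hamilton path whose last vertex sends an arc to its first, so $D$ has a Hamilton cycle.
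\end{proof}

\end{document}
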